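\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, fullpage, hyperref}

\title{A short proof of invariance for the HOMFLY homology of oriented tangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\zip}{\operatorname{zip}}
\newcommand{\unzip}{\operatorname{unzip}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ExtS}{\mathrm{ExtSBim}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\HHH}{\mathrm{HHH}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
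\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
Ballinger and Conners recently extended HOMFLY homology from braid closures to all oriented tangles. We give a short proof of their invariance theorem, over $\Z$ and at the level of functors. We deduce the exchange move from the fact that the negative Markov move does not shift homological degree, without computing any Ext class. Invariance under isotopy then reduces to a few identities in braid groups.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

The HOMFLY homology of Khovanov and Rozansky \cite{KhR08, Kh07} is computed from a presentation of a link as a braid closure. The same recipe makes sense for any oriented diagram \cite{Web07}, but Abel showed that the result is not invariant under the Reidemeister IIb move \cite{Abe17}. Ballinger and Conners \cite{BC26} overcame this by letting tangles act as functors on complexes of Soergel bimodules, and so obtained an invariant of all oriented tangles. Here we give a simpler proof that their construction is well defined.

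\subsection{Tangle Homology}

Let $\cK_n$ be the bounded homotopy category of Ext-Soergel bimodules on $n$ strands. The construction uses four kinds of functors, all recalled in Section \ref{sec:background}. The functors $d_i$ and $u_i$ tensor with the Rouquier complex of the $i$th crossing on the left and on the right. The inclusion $I\colon \cK_n\to\cK_{n+1}$ adds a strand, and the partial trace $T\colon\cK_{n+1}\to\cK_n$ closes one. For $k,j\ge 0$, put
\begin{equation}\label{eq:handles}
D_k=d_k\cdots d_1,\qquad U_j=u_j\cdots u_1,\qquad I_{k,j}=D_kU_jI,\qquad T_{k,j}=T\,U_j^{-1}D_k^{-1}.
\end{equation}
We read tangles from top to bottom, and write $\tau\star\tau'$ for $\tau$ stacked above $\tau'$. As in \cite{BC26}, a \emph{cup} creates two strands and a \emph{cap} removes two. A tangle is \emph{balanced} if its top boundary, and hence every generic horizontal slice, has equally many upward and downward points.

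\begin{theorem}[Ballinger--Conners]\label{thm:functor}
There is a unique functor $\Phi$ which assigns to each isotopy class of balanced oriented tangles $\tau$, with $2m$ top and $2n$ bottom endpoints, an exact functor $\Phi(\tau)\colon\cK_m\to\cK_n$ up to natural isomorphism, such that $\Phi(\tau\star\tau')=\Phi(\tau')\Phi(\tau)$ and the following holds. Suppose that $\tau$ has a single crossing, cup or cap, with $j$ upward strands to its left and $k$ downward strands to its right. Then
\begin{equation}\label{eq:values}
\Phi(\tau)=
\begin{cases}
u_{j+1}^{\pm1} & \text{for a crossing of sign $\pm$ between upward strands,}\\
d_{k+1}^{\pm1} & \text{for a crossing of sign $\pm$ between downward strands,}\\
I_{k,j} & \text{for a cup of either orientation,}\\
T_{k,j} & \text{for a cap of either orientation.}
\end{cases}
\end{equation}
\end{theorem}

A tangle $\tau$ in the thickened disk with a marked boundary point can be cut open at that point, giving a tangle $\tilde\tau$ with empty top boundary. Set $\HHH(\tau)=\Phi(\tilde\tau)(\Z)$. A \emph{coherent} diagram is one built by adding strands, crossings and closures as in Definition \ref{def:coherent}. Such a diagram encodes a complex $\HHH_{alg}$, which for a braid closure is that of Khovanov and Rozansky.

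\begin{theorem}[Ballinger--Conners]\label{thm:homology}
\leavevmode
\begin{enumerate}
\item $\HHH$ is an invariant of oriented tangles in the thickened disk with a marked boundary point. Gluing a tangle $\nu$ below $\tilde\tau$ changes $\HHH(\tau)$ by the functor $\Phi(\nu)$.
\item If $\tau$ is a coherent diagram, then $\HHH(\tau)\simeq\HHH_{alg}(\tau)$. In particular, isotopic coherent diagrams encode homotopy equivalent complexes, and on links $\HHH$ is HOMFLY homology.
\item Every $\tilde\tau$ is isotopic to a coherent diagram $\tau^{coh}$ with an attached shuffle braid, and $\HHH(\tau)\simeq\HHH_{alg}(\tau^{coh})$ for every such $\tau^{coh}$.
\end{enumerate}
\end{theorem}

These two statements contain Theorems 1.1, 1.2 and 1.5 of \cite{BC26}. We use no result from that paper. Apart from elementary homological algebra, our inputs are Turaev's presentation of the tangle category, the three basic isomorphisms between products of the bimodules $B_i$, and the braid relations for Rouquier complexes.

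\subsection{Previous Approaches}

The proof in \cite{BC26} has an algebraic half and a topological half. The algebraic half is the \emph{exchange move}
\[
T\,d_1^{\pm1}u_1^{\mp1}I\;\cong\; I\,T.
\]
Ballinger and Conners build a comparison map from the adjunction between inclusion and trace. To prove it invertible, they develop chain models for composing Ext classes, compute the cyclicity map on the two-component unlink, and compute the partial trace of the bimodule $B_{121}$ and of the maps into and out of it. The topological half is a diagrammatic check of the oriented tangle moves, each in the presence of arbitrarily many spectator strands.

We keep their definition of $\Phi$, and our axioms in Definition \ref{def:markov} are essentially their coherent Markov moves \cite[Theorem A.1]{BC26}. We also follow them in reducing the exchange move to the bimodules $\one$ and $B_1$, by a lemma going back to Wu and Rasmussen \cite{Wu08, Ras15}, and in testing it on a crossing.

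\subsection{Two Simplifications}

The first simplification is that the comparison map never has to be computed. The homology of a crossing is a permutation bimodule, and for permutation bimodules the exchange move is only a renaming of variables. It is therefore enough to know that the left side of the move, evaluated on a Soergel bimodule, is homotopy equivalent to a complex concentrated in homological degree zero. That property follows in a few lines from the negative Markov move.

The second is that the axioms satisfied by $d_i,u_i,I,T$ are also satisfied by $d_{i+k},u_{i+j},I_{k,j},T_{k,j}$. This removes the spectator strands once and for all, and each of Turaev's relations becomes a short calculation.

Both steps have precedents. The quasi-isomorphism between a crossing and a permutation bimodule is due to Rouquier \cite{Rou04}. It underlies the virtual crossings of \cite{AR17} and the construction of the braiding in \cite{LMRSW24}. Vanishing in nonzero homological degrees is used to extend naturality from bimodules to complexes in \cite{SW24, EH24}. Sorting strands by orientation in order to turn a trace into a duality is the idea of the $\mathrm{Int}$ construction of Joyal, Street and Verity \cite{JSV96}. We do not use the theorems of \cite{AR17, LMRSW24, SW24, EH24, JSV96}.

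\subsection{Structure}

Section \ref{sec:background} fixes conventions and proves the standard properties of the partial trace. Section \ref{sec:exchange} proves the exchange move. Theorem \ref{thm:functor} is proved in Section \ref{sec:functors}, and Theorem \ref{thm:homology} in Section \ref{sec:HHH}.

\section{Background}\label{sec:background}

\subsection{Oriented Tangles}

We label upward points of a horizontal slice by $+$ and downward points by $-$. Let $X^{+}$ be the crossing of two upward strands in which the strand from the bottom left passes over, and let $X^-$ be the opposite crossing. Rotating $X^\pm$ gives the other crossings:
\begin{itemize}
\item $Y^\pm\colon(-+)\to(-++-)\to(+-)$ is a cup on the right, then $X^\pm$ in the middle, then a cap on the left.
\item $Z^\pm\colon(+-)\to(-++-)\to(-+)$ is a cup on the left, then $X^\pm$ in the middle, then a cap on the right.
\item $W_R^\pm\colon(--)\to(--++--)\to(--)$ is two nested cups on the right, then $X^\pm$ in the middle, then two nested caps on the left. The tangle $W_L^\pm$ has the cups on the left and the caps on the right.
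\end{itemize}

\begin{theorem}[Turaev \cite{Tur90}; see {\cite[Theorem XII.2.2]{Kas95}}]\label{thm:turaev}
The category of oriented tangles is generated by $X^\pm$ and the cups and caps of both orientations, placed among arbitrary vertical strands. The following relations, also placed among arbitrary vertical strands, are complete.
\begin{enumerate}
\item[(T1)] Two generators on disjoint sets of strands may interchange their heights.
\item[(T2)] Each of the four zigzags equals a vertical strand.
\item[(T3)] $X^+$ and $X^-$ are mutually inverse, and $X^+$ satisfies the braid relation.
\item[(T4)] Closing the left or the right strand of $X^\pm$ gives a vertical strand.
\item[(T5)] $W_R^\pm=W_L^\pm$.
\item[(T6)] $Y^\pm$ and $Z^\mp$ are mutually inverse.
\end{enumerate}
\end{theorem}

\subsection{Soergel Bimodules and Rouquier Complexes}

Let $R_n=\Z[x_1,\dots,x_n]$ with $\deg x_i=q^2$. On an $R_n$-bimodule we write $x_i$ for the left action and $x_i'$ for the right action. Let $\cD_n$ be the bounded derived category of graded $R_n$-bimodules, with cohomological degree recorded by $a$. We write $\one_n=R_n$, and $\star$ for the derived tensor product over $R_n$. This is the ordinary tensor product when one factor is projective on the relevant side, which will always be the case.

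Put $B_i=q^{-1}R_n\otimes_{R_n^i}R_n$, where $R_n^i$ consists of the polynomials symmetric in $x_i,x_{i+1}$. It is free as a left module and as a right module. A \emph{word} is a product of the $B_i$, and a \emph{Soergel bimodule} is a summand of a possibly infinite direct sum of $q$-shifted words. The category $\ExtS_n\subset\cD_n$ is the full subcategory of objects isomorphic to a finite sum $\bigoplus_j a^jM_j$ of shifted Soergel bimodules.

Regard $\cD_n$ as an additive category and form its bounded homotopy category $K^b(\cD_n)$, recording the new \emph{homological} degree by $t$. Then $\cK_n=K^b(\ExtS_n)$ is a full subcategory of $K^b(\cD_n)$. Multiplication by $a$, $q$ or $t$ shifts the corresponding degree up. All functors and natural transformations below commute with shifts, so it suffices to consider morphisms of degree zero.

The Rouquier complexes of the crossings are
\[
F(\sigma_i)=\big[B_i\xrightarrow{\unzip}tq^{-1}\one_n\big],\qquad
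F(\sigma_i^{-1})=\big[t^{-1}q\one_n\xrightarrow{\zip}B_i\big],
\]
where $\unzip$ is multiplication and $\zip(1)=x_i-x_{i+1}'$. For a braid word $\beta$, let $F(\beta)$ be the product of the complexes of its letters. We use two standard facts, both valid over $\Z$ \cite{EKh10, EKr10, Kra10}. First, $F(\beta)$ depends up to homotopy equivalence only on the braid represented by $\beta$ \cite{Rou04}. Second,
\begin{equation}\label{eq:soergel}
\begin{gathered}
B_i\star B_i\cong qB_i\oplus q^{-1}B_i,\qquad B_i\star B_j\cong B_j\star B_i\quad(|i-j|>1),\\
(B_i\star B_{i+1}\star B_i)\oplus B_{i+1}\cong (B_{i+1}\star B_i\star B_{i+1})\oplus B_i.
\end{gathered}
\end{equation}

Functors pass from bimodules to complexes in the usual way. An additive functor $P\colon\mathcal A\to\Ch^b(\mathcal B)$ induces an exact functor $K^b(\mathcal A)\to K^b(\mathcal B)$ by taking total complexes.

\begin{lemma}\label{lem:total}
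A natural transformation $P\to P'$ whose components are homotopy equivalences induces a natural isomorphism of functors $K^b(\mathcal A)\to K^b(\mathcal B)$.
\end{lemma}

\begin{proof}
On a bounded complex, the cone of the induced map has a finite, termwise split filtration with contractible quotients. It is therefore contractible.
\end{proof}

\subsection{Inclusion and Partial Trace}

Following Hogancamp \cite{Hog18}, define $I\colon\cD_n\to\cD_{n+1}$ and $\Tr\colon\cD_{n+1}\to\cD_n$ by
\[
I(M)=\Z[x_1]\otimes_\Z M,\qquad \Tr(M)=\big[M\xrightarrow{x_1-x_1'}aq^{-2}M\big].
\]
The first functor raises the indices of the variables of $M$ by one. The second is totalized in the $a$-direction, forgets $x_1$ and $x_1'$, and lowers the other indices by one. Both are exact on complexes of bimodules, and both act termwise on $K^b(\cD_n)$. The functor $I$ respects $\star$ and takes $F(\sigma_i^{\pm1})$ to $F(\sigma_{i+1}^{\pm1})$. Directly from the definitions, there are natural isomorphisms
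\begin{align}
\Tr\big(I(N)\star C\star I(N')\big)&\cong N\star\Tr(C)\star N',\label{eq:local}\\
F(\sigma_1^{\pm1})\star I^2(C)&\cong I^2(C)\star F(\sigma_1^{\pm1}).\label{eq:far}
\end{align}
Indeed, both sides of \eqref{eq:far} are the tensor product over $\Z$ of the two-strand complex $F(\sigma_1^{\pm1})$ with $C$.

The remaining facts in this section are known \cite{Kh07, Ras15, Hog18, BC26}. We include their short proofs.

\begin{proposition}\label{prop:cyclic}
There is a natural isomorphism $\Tr^2(F(\sigma_1)\star C)\cong\Tr^2(C\star F(\sigma_1))$ for $C\in K^b(\cD_n)$, $n\ge2$.
\end{proposition}

\begin{proof}
Let $K$ be the Koszul resolution of the $R_2$-bimodule $R_2$. Up to a fixed shift, $\Tr^2(C)=K\otimes_{R_2^e}C$, where $R_2^e=R_2\otimes R_2$ acts through the first two variables. Let $M$ be either term of the two-strand complex $F(\sigma_1)$, and let $C\in\cD_n$. Up to the same shift,
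\[
\Tr^2(M\star C)=(K\star M)\otimes_{R_2^e}C,\qquad \Tr^2(C\star M)=(M\star K)\otimes_{R_2^e}C.
\]
The augmentations $K\star M\leftarrow K\star M\star K\to M\star K$ are natural in $M$, and are quasi-isomorphisms of bounded complexes of free $R_2^e$-modules. They remain quasi-isomorphisms after tensoring with $C$. Now apply Lemma \ref{lem:total}.
\end{proof}

We next describe one crossing on $n+1\ge2$ strands in coordinates. Put $A=\Z[x_2,\dots,x_{n+1}]$, $y=x_1-x_1'$ and $z=x_1-x_2'$. The relations of $B_1$ give $x_2'=x_2+y$ and $yz=0$, and
\[
B_1=q^{-1}A[y,z]/(yz),\qquad \one_{n+1}=A[y,z]/(y),\qquad S:=A[y,z]/(z).
\]
Here $S$ is the \emph{permutation bimodule}, on which $x_1'=x_2$ and $x_2'=x_1$. The map $\unzip$ sets $y=0$, and $\zip$ is multiplication by $z$. So there are exact sequences
\begin{equation}\label{eq:ses}
0\to qS\to B_1\xrightarrow{\unzip}q^{-1}\one_{n+1}\to0,\qquad
0\to q\one_{n+1}\xrightarrow{\zip}B_1\to q^{-1}S\to0.
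\end{equation}
All terms are free on each side, so both sequences split as sequences of left modules and as sequences of right modules.

\begin{proposition}\label{prop:markov}
The objects $\Tr(\one_{n+1})$ and $\Tr(B_1)$ of $\cD_n$ are direct sums of shifts of $\one_n$. In $K^b(\cD_n)$,
\[
\Tr F(\sigma_1)\simeq tq^{-1}\one_n,\qquad \Tr F(\sigma_1^{-1})\simeq aq^{-3}\one_n.
\]
\end{proposition}

\begin{proof}
On these bimodules $\Tr$ sees only the $A[y]$-module structure. As $A[y]$-modules, $qB_1=A[y]\oplus zA[z]$ and $\one_{n+1}=A\oplus zA[z]$, where $y$ acts by zero on $A$ and on $zA[z]$. Let $L=[A[y]\xrightarrow{y}aq^{-2}A[y]]$ and $N=zA[z]\oplus aq^{-2}zA[z]$. Then
\[
\Tr(B_1)=q^{-1}(L\oplus N),\qquad \Tr(\one_{n+1})=A\oplus aq^{-2}A\oplus N.
\]
Setting $y=0$ gives a quasi-isomorphism $L\to aq^{-2}A$, and $A=\one_n$. This proves the first claim. (The formula for $\Tr(\one_{n+1})$ also holds for $n=0$.)

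The map $\Tr(\zip)$ is an isomorphism onto the summand $q^{-1}N$, which leaves $q^{-1}L\cong aq^{-3}\one_n$. The map $\Tr(\unzip)$ is the identity on $N$, and its component $L\to aq^{-2}A$ is the quasi-isomorphism above. Cancelling these two isomorphisms leaves $tq^{-1}\one_n$.
\end{proof}

\begin{lemma}\label{lem:oneB}
Every object of $\ExtS_{n+1}$ is a summand of a direct sum of shifts of bimodules $I(N)$ and $I(N)\star B_1\star I(N')$, where $N$ and $N'$ are words on $n$ strands.
\end{lemma}

\begin{proof}
We show by downward induction on $i$ that a word in $B_i,\dots,B_n$ is a summand of a sum of shifted words in these letters, each with at most one $B_i$. Consider two consecutive occurrences of $B_i$. By induction we may assume that at most one $B_{i+1}$ lies between them. All other letters between them commute with $B_i$, so we may assume that the word contains $B_i\star B_i$ or $B_i\star B_{i+1}\star B_i$. In either case \eqref{eq:soergel} lowers the number of letters $B_i$. The case $i=1$ is the lemma.
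\end{proof}

\begin{corollary}\label{cor:preserve}
The functor $\Tr$ takes $\ExtS_{n+1}$ to $\ExtS_n$.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:oneB}, \eqref{eq:local} and Proposition \ref{prop:markov}, the trace of an object of $\ExtS_{n+1}$ is a summand of a bounded complex of Soergel bimodules with zero differential. Such a summand is isomorphic in $\cD_n$ to its cohomology, which again consists of Soergel bimodules.
\end{proof}

Finally we normalize as in \cite{BC26}. Formally adjoin a square root of the shift $at$, and put $\eta=a^{1/2}q^{-1}t^{-1/2}$ and $\rho=a^{-1/2}q^2t^{-1/2}$. The functors of the introduction are
\begin{equation}\label{eq:normal}
d_i^{\pm1}=\eta^{\pm1}F(\sigma_i^{\pm1})\star(-),\qquad u_i^{\pm1}=(-)\star\eta^{\pm1}F(\sigma_i^{\pm1}),\qquad T=\rho\Tr.
\end{equation}
Since $\eta\rho=t^{-1}q$ and $\eta^{-1}\rho=a^{-1}q^3$, this normalization cancels both shifts in Proposition \ref{prop:markov}.

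\section{The Exchange Move}\label{sec:exchange}

Fix $n\ge1$ and $e\in\{\pm1\}$, and write
\[
E(C)=\Tr\big(F(\sigma_1^{e})\star I(C)\star F(\sigma_1^{-e})\big).
\]

\begin{theorem}\label{thm:exchange}
There is a natural isomorphism $E\cong I\circ\Tr$ of functors $\cK_n\to\cK_n$.
\end{theorem}

For a single object $M\in\cD_n$, the complex $E(M)$ has three terms $E^{-1}\to E^0\to E^1$. Call $M$ \emph{split} if the first differential is a split monomorphism and the second is a split epimorphism in $\cD_n$. This holds whenever $E(M)$ is homotopy equivalent to a complex concentrated in $t$-degree $0$. For then the identity of $E(M)$ is homotopic to a map which vanishes in degrees $\pm1$, and the homotopy provides the two splittings.

\begin{lemma}\label{lem:split}
Every object of $\ExtS_n$ is split.
\end{lemma}

\begin{proof}
The class of split objects is closed under shifts, direct sums and summands. For words $N,N'$ on $n-1$ strands, \eqref{eq:far} and \eqref{eq:local} give an isomorphism of complexes
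\[
E\big(I(N)\star M\star I(N')\big)\cong I(N)\star E(M)\star I(N').
\]
By Lemma \ref{lem:oneB}, it therefore suffices to treat $M=\one_n$ and, for $n\ge2$, $M=B_1$.

The complex $E(\one_n)\simeq\Tr(\one_{n+1})$ is concentrated in $t$-degree $0$. So is $E(F(\sigma_1^{-1}))$: by the braid relation, \eqref{eq:local} and Proposition \ref{prop:markov},
\[
E(F(\sigma_1^{-1}))=\Tr F(\sigma_1^{e}\sigma_2^{-1}\sigma_1^{-e})\simeq\Tr F(\sigma_2^{-e}\sigma_1^{-1}\sigma_2^{e})\cong F(\sigma_1^{-e})\star\Tr F(\sigma_1^{-1})\star F(\sigma_1^{e})\simeq aq^{-3}\one_n.
\]
Now apply the exact functor $E$ to the distinguished triangle
\[
q\one_n\xrightarrow{\zip}B_1\to F(\sigma_1^{-1})\to t^{-1}q\one_n.
\]
The last arrow becomes a map from a complex in $t$-degree $0$ to a complex in $t$-degree $-1$, so it vanishes. Hence $E(B_1)\simeq q\Tr(\one_{n+1})\oplus aq^{-3}\one_n$, which is concentrated in $t$-degree $0$.
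\end{proof}

\begin{lemma}\label{lem:truncate}
There are an additive functor $E'\colon\cD_n\to\Ch^b(\cD_n)$ and natural transformations
\[
E\longleftarrow E'\longrightarrow I\circ\Tr
\]
whose components at every split object are homotopy equivalences.
\end{lemma}

\begin{proof}
Let $M$ be a bounded complex of bimodules. Write $F(\sigma_1^e)\star I(M)\star F(\sigma_1^{-e})$ as $P^{-1}\to P^0\to P^1$, so that each $P^i$ is a complex in the $a$-direction and $E^i=\Tr P^i$. By \eqref{eq:ses}, $F(\sigma_1^{\pm1})$ has homology $q^{\pm1}S$ in degree $0$, and is homotopy equivalent to it both as a complex of left modules and as a complex of right modules. By the K\"unneth formula, the homology of $P$ in the $t$-direction is $H=S\star I(M)\star S$, in degree $0$. Putting $Q=\ker(P^0\to P^1)$, we get exact sequences of complexes of bimodules, natural in $M$:
\[
0\to Q\to P^0\to P^1\to0,\qquad 0\to P^{-1}\to Q\to H\to0.
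\]
The first shows that $M\mapsto Q$ preserves quasi-isomorphisms, so it is a functor on $\cD_n$.

Tensoring with $S$ on both sides exchanges the first two variables. Thus $H$ is $I(M)$ with the new variable in the second position, and $\Tr H=I(\Tr M)$. Applying $\Tr$ to the two sequences gives distinguished triangles in $\cD_n$:
\[
\Tr Q\to E^0\to E^1\to a^{-1}\Tr Q,\qquad E^{-1}\to\Tr Q\to I(\Tr M)\to a^{-1}E^{-1}.
\]
Let $E'(M)=[E^{-1}\to\Tr Q]$, in $t$-degrees $-1$ and $0$. The maps $\Tr Q\to E^0$ and $\Tr Q\to I(\Tr M)$ define natural chain maps from $E'(M)$ to $E(M)$ and to $I(\Tr M)$.

Suppose that $M$ is split. Since $E^0\to E^1$ is a split epimorphism, the first triangle splits, and $E(M)$ is the direct sum of $E'(M)$ and the contractible complex $E^1\xrightarrow{\id}E^1$. The split monomorphism $E^{-1}\to E^0$ factors through $\Tr Q$, so $E^{-1}\to\Tr Q$ is a split monomorphism too. Hence the second triangle splits, and $E'(M)$ is the direct sum of $I(\Tr M)$ and the contractible complex $E^{-1}\xrightarrow{\id}E^{-1}$. Our two chain maps are the inclusion and the projection in these decompositions.
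\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exchange}]
Restrict the transformations of Lemma \ref{lem:truncate} to $\ExtS_n$. By Lemma \ref{lem:split} all their components are homotopy equivalences. Lemma \ref{lem:total} gives $E\cong E'\cong I\circ\Tr$ as functors $\cK_n\to K^b(\cD_n)$. By Corollary \ref{cor:preserve}, the two outer functors take values in the full subcategory $\cK_n$.
\end{proof}

\begin{remark}
We do not compare this isomorphism with the one in \cite{BC26}. No comparison is needed, because $\Phi$ takes values in functors up to natural isomorphism.
\end{remark}

\section{Tangle Functors}\label{sec:functors}

\subsection{General Framework}

From here on, only the following formal properties are used.

\begin{definition}\label{def:markov}
Let $c\in\Z$. A \emph{Markov system of charge $c$} in a category $\cC$ consists of objects $V_{m,n}$, for $m,n\ge0$ with $n-m=c$, automorphisms $d_1,\dots,d_{m-1}$ and $u_1,\dots,u_{n-1}$ of $V_{m,n}$, and morphisms
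\[
I\colon V_{m,n}\to V_{m+1,n+1},\qquad T\colon V_{m+1,n+1}\to V_{m,n}.
\]
They must satisfy the following relations wherever these are defined, with $g$ standing for either $d$ or $u$.
\begin{enumerate}
\item[(M1)] The $g_i$ satisfy the relations of the braid group, and $d_iu_j=u_jd_i$.
\item[(M2)] $Ig_i=g_{i+1}I$ and $g_iT=Tg_{i+1}$.
\item[(M3)] $d_1II=u_1II$ and $TTd_1=TTu_1$.
\item[(M4)] $Tg_1^{\pm1}I=\id$.
\item[(M5)] $Td_1^{\pm1}u_1^{\mp1}I=IT$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:system}
The categories $V_{n,n}=\cK_n$, with the functors $I$ and \eqref{eq:normal} taken up to natural isomorphism, form a Markov system of charge $0$.
\end{proposition}

\begin{proof}
The functors preserve the categories $\cK_n$ by Corollary \ref{cor:preserve}. Axiom (M1) follows from the braid relations for Rouquier complexes and the associativity of $\star$. Axiom (M2) follows from \eqref{eq:local} and the compatibility of $I$ with $\star$. Axiom (M3) is \eqref{eq:far} and Proposition \ref{prop:cyclic}. Axiom (M4) follows from \eqref{eq:local} and Proposition \ref{prop:markov}. Axiom (M5) is Theorem \ref{thm:exchange}.
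\end{proof}

Three operations take Markov systems to Markov systems:
\begin{itemize}
\item \emph{transposition} exchanges the letters $d$ and $u$;
\item \emph{mirroring} inverts every $g_i$;
\item \emph{duality} reverses the order of composition, exchanges $I$ and $T$, and inverts every $g_i$.
\end{itemize}
An identity which holds in all Markov systems therefore remains true after any of these operations. Define $D_k$, $U_j$, $I_{k,j}$ and $T_{k,j}$ by \eqref{eq:handles} in any Markov system. Duality exchanges $I_{k,j}$ and $T_{k,j}$.

\subsection{Removing Spectator Strands}

\begin{lemma}\label{lem:shift}
Let $k,j\ge0$. Given a Markov system, the data
\[
V'_{m,n}=V_{m+k,n+j},\qquad d_i'=d_{i+k},\qquad u_i'=u_{i+j},\qquad I'=I_{k,j},\qquad T'=T_{k,j}
\]
form another Markov system. In it, $I'_{p,r}=I_{k+p,j+r}$ and $T'_{p,r}=T_{k+p,j+r}$.
\end{lemma}

\begin{proof}
The last sentence is immediate from \eqref{eq:handles}. So by induction and transposition we may take $(k,j)=(0,1)$, that is, $I'=u_1I$ and $T'=Tu_1^{-1}$. Axiom (M1) is clear, and (M2) holds because $u_1$ commutes with every $d_i$ and with $u_i$ for $i\ge3$. Since $I'I'=u_1u_2II$,
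\[
u_1'I'I'=u_2u_1u_2II=u_1u_2u_1II=u_1u_2d_1II=d_1I'I'.
\]
This and its dual give (M3). The identity $u_1^{-1}u_2^{\pm1}u_1=u_2u_1^{\pm1}u_2^{-1}$ gives (M4) and (M5):
\begin{align*}
T'd_1^{\pm1}I'&=Td_1^{\pm1}I=\id,\\
T'(u_1')^{\pm1}I'&=Tu_2u_1^{\pm1}u_2^{-1}I=u_1(Tu_1^{\pm1}I)u_1^{-1}=\id,\\
T'd_1^{\pm1}(u_1')^{\mp1}I'&=Tu_2d_1^{\pm1}u_1^{\mp1}u_2^{-1}I=u_1ITu_1^{-1}=I'T'.\qedhere
\end{align*}
\end{proof}

\subsection{Invariance}

\begin{theorem}\label{thm:general}
Given a Markov system of charge $c$ in $\cC$, there is a unique functor $\Phi$ to $\cC$, defined on the oriented tangles whose top and bottom signs each sum to $c$, which sends a sequence with $m$ minus signs and $n$ plus signs to $V_{m,n}$ and satisfies \eqref{eq:values}. It sends the crossings $Y^-$ and $Z^+$, in any position, to identity morphisms.
\end{theorem}

\begin{proof}
Define $\Phi$ on Turaev's generators by \eqref{eq:values}. Uniqueness is clear, and we must check (T1)--(T6). Suppose that a relation is applied with $j$ upward strands to its left and $k$ downward strands to its right. The values of its two sides are then computed by the same formulas as for $j=k=0$, but in the shifted system of Lemma \ref{lem:shift}. The other spectator strands do not enter \eqref{eq:values}. So it suffices to check each relation in an arbitrary Markov system with $j=k=0$.

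\smallskip
\noindent\emph{Distant interchange} (T1). Suppose that $p$ downward and $r$ upward strands separate the two generators. Write $D_p^+=d_{p+1}\cdots d_2$ and $U_r^+=u_{r+1}\cdots u_2$. Then $D_{p+1}=D_p^+d_1$, $ID_p=D_p^+I$ and $TD_p^+=D_pT$, and likewise for $U$. In each line below, the generators are named from left to right, and the left side of the equation performs the left generator first.
\begin{align*}
&\text{crossing, crossing:} & u_{r+3}u_1&=u_1u_{r+3},\\
&\text{crossing, cup:} & I_{0,r+2}\,u_1&=U_{r+2}u_2I=u_1I_{0,r+2},\\
&\text{cup, crossing:} & u_{r+2}\,I_{p,0}&=D_pu_{r+2}I=I_{p,0}\,u_{r+1},\\
&\text{cup, cup:} & I_{0,r+1}I_{p,0}&=U_r^+D_p^+u_1II=U_r^+D_p^+d_1II=I_{p+1,0}I_{0,r},\\
&\text{cup, cap:} & T_{0,r+1}I_{p+1,0}&=TD_p^+d_1u_1^{-1}(U_r^+)^{-1}I=D_p\,IT\,U_r^{-1}=I_{p,0}T_{0,r}.
\end{align*}
The fourth line uses (M3) and the fifth uses (M5). The first three lines imply their versions for negative crossings. The four remaining pairs of generators are dual to the last four lines.

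\smallskip
\noindent\emph{Zigzags} (T2). The two upward zigzags give $T_{0,0}I_{0,1}=Tu_1I$ and $T_{0,1}I_{0,0}=Tu_1^{-1}I$. The two downward zigzags give $T_{0,0}I_{1,0}=Td_1I$ and $T_{1,0}I_{0,0}=Td_1^{-1}I$. All four are the identity by (M4).

\smallskip
\noindent\emph{Braid relations} (T3). These are part of (M1).

\smallskip
\noindent\emph{Reidemeister I} (T4). The left and right closures give $T_{0,0}u_1^{\pm1}I_{0,0}$ and $T_{0,1}u_1^{\pm1}I_{0,1}$. Both equal $Tu_1^{\pm1}I=\id$.

\smallskip
\noindent\emph{Downward crossings} (T5). We have
\[
\Phi(W_R^\pm)=T_{2,0}T_{2,0}\,u_1^{\pm1}I_{1,1}I_{0,0},\qquad
\Phi(W_L^\pm)=T_{0,0}T_{1,1}\,u_1^{\pm1}I_{2,0}I_{2,0}.
\]
Since $I_{1,1}I_{0,0}=d_1u_1II$, axiom (M3) lets us replace $u_1^{\pm1}$ by $d_1^{\pm1}$ in the first expression. Next,
\[
T_{2,0}d_1=Td_1^{-1}d_2^{-1}d_1=Td_2d_1^{-1}d_2^{-1}=d_1T_{2,0}.
\]
Using one interchange and two zigzags, already verified in every position, we find
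\[
\Phi(W_R^\pm)=d_1^{\pm1}T_{2,0}(T_{2,0}I_{1,1})I_{0,0}=d_1^{\pm1}(T_{2,0}I_{1,0})(T_{1,0}I_{0,0})=d_1^{\pm1}.
\]
The dual identity is $\Phi(W_L^\mp)=d_1^{\mp1}$. This proves (T5), and also the value \eqref{eq:values} on downward crossings.

\smallskip
\noindent\emph{Reidemeister IIb} (T6). We have $\Phi(Y^\pm)=T_{1,0}u_1^{\pm1}I_{0,1}$ and $\Phi(Z^\pm)=T_{0,1}u_1^{\pm1}I_{1,0}$. Thus
\[
\Phi(Y^-)=Td_1^{-1}I=\id,\qquad \Phi(Z^+)=Td_1I=\id,\qquad \Phi(Y^+)=Td_1^{-1}u_1^2I,\qquad\Phi(Z^-)=Td_1u_1^{-2}I.
\]
It remains to show that the last two are mutually inverse. Mirroring exchanges them, so one composite suffices. We substitute $IT=Td_1^{-1}u_1I$, and use that $u_1u_2^2u_1$ commutes with $u_2$:
\begin{align*}
\Phi(Y^+)\Phi(Z^-)&=TT\,(d_2^{-1}d_1^{-1}d_2)(u_2^2u_1u_2^{-2})\,II &&\text{by (M5), (M2)}\\
&=TT\,(d_1d_2^{-1}d_1^{-1})(u_2^2u_1u_2^{-2})\,II &&\text{by (M1)}\\
&=TT\,d_2^{-1}(u_1u_2^2u_1u_2^{-2}u_1^{-1})\,II &&\text{by (M3) at both ends}\\
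&=TT\,d_2^{-1}u_2^{-2}u_1u_2^{2}\,II &&\text{by (M1)}\\
&=Td_1^{-1}u_1^{-2}(Tu_1I)u_1^2I=\id &&\text{by (M2), (M4)}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:functor}]
Apply Theorem \ref{thm:general} to the Markov system of Proposition \ref{prop:system}.
\end{proof}

\section{HOMFLY Homology}\label{sec:HHH}

\subsection{Coherence}

A tangle $\tau$ in a square is marked on the right side of the square, so $\tilde\tau$ is obtained by bending its top boundary down to the left.

\begin{definition}\label{def:coherent}
A diagram is \emph{coherent} if it is built from the empty diagram by the following operations: adding an upward strand on the left, closing the leftmost top and bottom endpoints, and attaching $\sigma_i^{\pm1}$ above or below. The complex $\HHH_{alg}$ which it \emph{encodes} is obtained from $\Z\in\cK_0$ by applying the corresponding functors $I$, $T$, $d_i^{\pm1}$ and $u_i^{\pm1}$ in the same order.
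\end{definition}

If $\tau$ is coherent, the bottom boundary of $\tilde\tau$ has the form $(-^n,+^n)$. Call a tangle between such sequences \emph{central} if it is a cup or a cap between the two blocks, or a crossing inside one block.

\begin{proof}[Proof of Theorem \ref{thm:homology}, parts (1) and (2)]
An isotopy of marked tangles induces an isotopy of the cut-open tangles, so (1) follows from Theorem \ref{thm:functor}.

For (2), note that each operation in Definition \ref{def:coherent} changes $\tilde\tau$, up to isotopy, by attaching one central tangle below it. Adding a strand attaches the central cup, and closing a strand attaches the central cap. Attaching $\sigma_i^{\pm1}$ above $\tau$ attaches a crossing of the same sign between the $i$th and $(i+1)$st downward strands, counted from the right. Attaching it below does the same for the upward strands, counted from the left. By \eqref{eq:values}, $\Phi$ sends these four tangles to $I$, $T$, $d_i^{\pm1}$ and $u_i^{\pm1}$. Hence $\Phi(\tilde\tau)(\Z)\simeq\HHH_{alg}(\tau)$. The closure of a braid $\beta$ on $n$ strands is coherent, and it encodes a normalization of $\Tr^nF(\beta)$, which is Khovanov's complex \cite{Kh07}.
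\end{proof}

\subsection{Coherent Representatives}

Call a braid with strands of both orientations \emph{layered} if upward strands always cross over downward ones. For a balanced sequence $\ba$ of length $2n$, the \emph{shuffle braid} $S_\ba$ is the layered braid from $(-^n,+^n)$ to $\ba$ in which no two strands of the same orientation cross. It is a product of crossings $Y^-$, so $\Phi(S_\ba)=\id$ by Theorem \ref{thm:general}.

\begin{proof}[Proof of Theorem \ref{thm:homology}, part (3)]
A layered braid from $(-^n,+^n)$ to itself is isotopic to a product of central crossings. To see this, push the upward strands to the front and the downward strands to the back, and slide the two layers apart.

We claim that $S_\ba\star g\star S_\bb^{-1}$ is a product of central tangles for each of Turaev's generators $g\colon\ba\to\bb$. If $g$ is a crossing, this tangle is a layered braid. If $g$ is a cup, pull its apex up to the gap between the two blocks at the top, keeping it behind the upward strands and in front of the downward strands. If necessary, give it a half turn with its upward leg in front. The result is the central cup followed by a layered braid. A cap is treated in the same way, upside down. This proves the claim.

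Now let $\ba$ be the bottom boundary of $\tilde\tau$, and write $\tilde\tau$ as a product of generators. By the claim, $\tilde\tau\star S_\ba^{-1}$ is a product of central tangles starting from the empty sequence. By the proof of part (2), such a product is $\widetilde{\tau^{coh}}$ for a coherent diagram $\tau^{coh}$. So $\tilde\tau$ is isotopic to $\widetilde{\tau^{coh}}\star S_\ba$. For any $\tau^{coh}$ with this property,
\[
\HHH(\tau)\simeq\Phi(S_\ba)\big(\HHH(\tau^{coh})\big)\simeq\HHH_{alg}(\tau^{coh}).\qedhere
\]
\end{proof}

\end{document}
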